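# Unconditional entanglement lower bounds for adiabatic quantum optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that limiting entanglement can make adiabatic quantum optimization fail. We construct cost functions on $n$ spins that a standard linear anneal minimizes in polynomial time, along a path with an inverse-polynomial gap. Tensor network simulations find the minimum with probability only $\exp(-n^{\Omega(1)})$, unless their bond dimension, number of steps or precision is $\exp(n^{\Omega(1)})$. The bound requires no complexity assumption. It covers matrix-product states in any ordering, projected entangled-pair states with exact contraction, and real or complex time. It holds even if entanglement is limited across a single cut. The cost functions consist of two blocks with multi-spin interactions, joined by Ising bonds. Furthermore, for the two-spin Sherrington–Kirkpatrick glass, we show that real-time variational evolution needs bond dimension $2^{\Omega(n)}$ to match the exact annealer at a fixed annealing time.

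## I. Introduction

Quantum annealing [1,2] searches for the minimum of a classical cost function of $n$ spins. The cost is written as a diagonal Hamiltonian $H_P$, the standard example being the Ising spin glass

$$H_P=-\sum_{i<j}J_{ij}Z_iZ_j .\tag{1}$$

Here $X_i,Y_i,Z_i$ are the Pauli matrices. The spins start along the $x$ axis and evolve for a time $T$ under

$$H(s)=sH_P-(1-s)\sum_iX_i,\qquad s=t/T.\tag{2}$$

For polynomially bounded costs, a polynomial $T$ suffices if the gap of $H(s)$ stays above $1/\mathrm{poly}(n)$.

Whether this process needs entanglement has mostly been studied numerically. Bauer, Wang, Pižorn and Troyer [3] simulated it in complex time with matrix-product states (MPS) and projected entangled-pair states (PEPS). For spin glasses of 108 and 200 spins, they found that the success probability grows quickly with the bond dimension $M$. Related studies include Refs. [4–7]. Such data cannot decide whether a moderate $M$ is always enough.

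Existing theorems do not decide this either. Weakly entangled dynamics can be simulated efficiently [8], but concluding that it fails requires an unproven hardness assumption. Nor is it enough to show that the exact state is highly entangled, since a variational state can miss the exact trajectory and still reach the solution [9].

The closest unconditional results are black-box speedups. These were found for sign-problem-free adiabatic computation [10,11], then for optimization [12], and recently by Zheng [13] for Eq. (2) itself. They bound the number of classical evaluations of the cost function. They do not constrain a simulation that computes exact expectation values, because even in a product state these involve all $2^n$ values of the cost.

In this paper we bound the entanglement itself. Our main result, Theorem 2, gives gapped instances of Eq. (2) whose solution requires $\exp(n^{\Omega(1)})$ bits of classical communication between two blocks of spins. This implies a query separation as in Ref. [13], and it also excludes the simulation methods of Ref. [3] at small bond dimension, even with unlimited computing power inside each block. The blocks contain multi-spin interactions. For typical two-spin instances of Eq. (1) we prove a separate result, Theorem 1, which is optimal up to a constant in $\log M$ but concerns only real-time variational dynamics over limited times.

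Our instances rest on the graphs of Gilyén, Hastings and Vazirani [11] and the lifting theorem of Ref. [14]. Subdividing edges to embed a graph in the hypercube is due to Ref. [12], and generating hopping at second order in the transverse field follows Refs. [12,15]. Our guard spins are related to the clock of independent spins in Ref. [13]. Exponential quantum advantages in communication, and their dependence on entanglement, are known for other tasks [16,17]. What is new here is to obtain one from a gapped linear anneal. The proof of Theorem 1 adapts the information-theoretic approach of Brandão and Harrow [18].

## II. Dynamics near the mean-field limit

We first take Eq. (1) with independent random signs, $J_{ij}=J_{ji}=\pm1/\sqrt n$ and $J_{ii}=0$. By *variational evolution* we mean the real-time time-dependent variational principle [19]. That is, $\psi(t)$ is an absolutely continuous family of normalized MPS with $\langle\phi|(i\partial_t-H)\psi\rangle=0$ for all tangent vectors $\phi$. The case $M=1$ is mean-field dynamics. In this section, $C$ denotes absolute constants.

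**Theorem 1.** *There are constants $c_0,T_0>0$ such that the following holds with probability $1-O(1/n)$ over the couplings.*

*(a) For every $T\ge T_0$, the exact anneal ends with $\langle H_P\rangle\le-c_0n$.*

*(b) Let an MPS of bond dimension $M$, in any ordering of the spins, evolve variationally for a time $T$ under any schedule $s(t)\in[0,1]$. Suppose it starts in a product state with every spin within an angle $\theta$ of the $+x$ axis. Then it ends with*

$$|\langle H_P\rangle|\le Cne^{CT}\big(\theta^2+\mu^{1/3}\big),\qquad \mu=\ln(eM)/n .$$

At fixed $T$ and small $\theta$, matching the exact annealer therefore requires $M=2^{\Omega(n)}$, while $M=2^{n/2}$ represents every state.

For a set $I$ of spins, let $J_I$ be the corresponding principal submatrix of $J$. A standard bound [20] gives $\Pr[\sqrt n\|J_I\|>C(\sqrt{|I|}+y)]\le4e^{-y^2}$. Taking $y^2=3|I|\ln(en/|I|)$ and a union bound shows that, with probability $1-O(1/n)$,

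$$\|J_I\|\le C(|I|/n)^{1/3}\quad\text{for all }I.\tag{3}$$

We assume this from now on. Define

$$h_i=\sum_jJ_{ij}Z_j,\quad d_i=\frac{1-X_i}{2},\quad D=\sum_id_i,\quad W=\sum_iY_ih_i .$$

Under exact evolution,

$$\frac{d}{dt}\langle D\rangle=i\langle[H,D]\rangle=-s\langle W\rangle.\tag{4}$$

Equation (4) also holds under variational evolution. Indeed, $e^{yD}$ preserves the bond dimension, so $D\psi$ is a tangent vector.

Suppose we measure a set of spins one after another, all in the $Y$ basis or all in the $Z$ basis. Write the outcomes as $z_i=\hat z_i+\zeta_i$, where $\hat z_i$ is the mean of $z_i$ given the earlier outcomes. The $\zeta_i$ are martingale differences. The conditional Bloch vector of spin $i$ has length at most one, so

$$\mathbb E\,\hat z_i^2\le2(1-\langle X_i\rangle)=4\langle d_i\rangle.\tag{5}$$

*Proof of (b).* We claim that every MPS of bond dimension $M$ satisfies, for $P,P'\in\{Y,Z\}$,

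$$\Big|\sum_{i,j}J_{ij}\langle P_iP'_j\rangle\Big|\le C\big(\langle D\rangle+n\mu^{1/3}\big).\tag{6}$$

Split an interval $I$ of the chain into halves. Measure $P$ on one half and $P'$ on the other, with outcomes $y$ and $z$. Decompose $y=\hat y+\xi$ and $z=\hat z+\zeta$, conditioning within each half only. An interval has entanglement entropy at most $2\ln M$, so the mutual information obeys $\mathcal I(y:z)\le4\ln M$. Pinsker's inequality and the chain rule give

$$\sum_i\mathbb E\big(\mathbb E[y_i\,|\,y_{<i},z]-\hat y_i\big)^2\le2\,\mathcal I(y:z),$$

and likewise with $y$ and $z$ exchanged. Now write

$$y^TJz=\xi^TJz+\hat y^TJ\zeta+\hat y^TJ\hat z .$$

By Cauchy–Schwarz, the first two terms have means of magnitude at most $\|J_I\|\sqrt{8|I|\ln M}$. By Eq. (5), the third has mean of magnitude at most $2\|J_I\|\sum_{i\in I}\langle d_i\rangle$.

Bisect the chain repeatedly. By Eq. (3), the $2^l$ intervals at level $l$ together contribute at most $C2^{-l/3}\langle D\rangle+Cn2^{l/6}\mu^{1/2}$. Stop when $2^l$ is within a factor of two of $1/\mu$, or at once if $\mu\ge1$. The pairs inside a remaining interval contribute at most $\|J_I\||I|$, which sums to at most $Cn\mu^{1/3}$. Adding all levels proves Eq. (6).

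Initially $\langle D\rangle\le n\theta^2$. Equations (4) and (6) and Grönwall's inequality give $\langle D\rangle\le ne^{Ct}(\theta^2+\mu^{1/3})$. Applying Eq. (6) with $P=P'=Z$ completes the proof. ∎

*Proof of (a).* Exact evolution gives

$$\frac{d}{dt}\langle W\rangle=-2s\sum_i\langle(1-2d_i)h_i^2\rangle+2(1-s)\langle Z^TJZ-Y^TJY\rangle.\tag{7}$$

Put $\rho=\langle D\rangle/n\le1$ and measure all spins. For a symmetric matrix $G$ with zero diagonal we have $\mathbb E\,\zeta^TG\zeta=0$, so Eq. (5) yields $|\mathbb E\,z^TGz|\le4\|G\|n\sqrt\rho$. The last term in Eq. (7) is thus at most $Cn\sqrt\rho$. Applying the same bound to the off-diagonal part of $J^2$ gives $\sum_i\langle h_i^2\rangle\ge n-1-Cn\sqrt\rho$.

Since $d_i$ and $h_i$ commute, for every $R>0$ we have

$$d_ih_i^2\le R^2d_i+h_i^2\,\mathbf 1[|h_i|>R].$$

In the $Z$ basis, $h_i=(J\zeta)_i+(J\hat z)_i$. Considering which of the two summands is larger gives

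$$h_i^2\,\mathbf 1[|h_i|>R]\le16(J\zeta)_i^4/R^2+4(J\hat z)_i^2 .$$

Azuma's inequality bounds $\mathbb E(J\zeta)_i^4$ by $C$, and Eq. (5) bounds $\mathbb E\|J\hat z\|^2$ by $Cn\rho$. Choosing $R=\rho^{-1/4}$ gives $\sum_i\langle d_ih_i^2\rangle\le Cn\sqrt\rho$. Hence

$$\frac{d}{dt}\langle W\rangle\le-2s(n-1)+Cn\sqrt\rho .$$

Integrate this and use $\|W\|\le Cn$. For $T\ge T_0$ we find that $\int_0^1\sqrt\rho\,ds$, and therefore $\int_0^1\rho\,ds$, exceeds a positive constant.

Finally, let $\gamma=(1-s)/s$. The quantity $\langle H_P+2\gamma D\rangle$ tends to zero as $t\to0$ and has derivative $2\dot\gamma\langle D\rangle$. The final energy is therefore $-2n\int_0^1\rho\,s^{-2}ds\le-c_0n$. ∎

## III. Tensor network simulations

Theorem 1 says nothing about long times, complex time or the truncations used in time-evolving block decimation (TEBD). To cover these, we divide the spins into equal blocks $A$ and $B$ and consider

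$$H_P=f_A+f_B-\frac J2\sum_{i=1}^{m+1}Z_{A,i}Z_{B,i}.\tag{8}$$

Here $f_A$ and $f_B$ are diagonal and act within their blocks. The known ferromagnetic bonds of strength $J/2$ join $m+1$ pairs of spins.

In a *protocol*, Alice knows $f_A$ and Bob knows $f_B$. They have unlimited computing power and shared randomness, and they exchange classical bits in order to find the ground state.

**Theorem 2.** *There is a constant $c>0$ and, for infinitely many $n$, a family of instances of Eq. (8) with $\|H_P\|\le\mathrm{poly}(n)$ and the following properties.*

*(a) The gap of Eq. (2) is at least $1/\mathrm{poly}(n)$ for all $s\in[0,1]$. The anneal finds the unique ground state with probability at least $1-1/n$ for every $T$ above a fixed polynomial in $n$.*

*(b) Every protocol that exchanges at most $Q$ bits finds the ground state, on some instance of the family, with probability at most $(Q+1)\exp(-n^c)$.*

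We prove this in Sec. IV. Evaluating $H_P$ on one configuration takes only polynomially many bits of communication, so (b) includes a query lower bound. We now show that it also applies to two kinds of simulation.

*Limited entanglement across one cut.* Write a state of Schmidt rank at most $M$ as $\sum_{jk}\Theta_{jk}|\alpha_j\rangle|\beta_k\rangle$. Alice stores the orthonormal vectors $\alpha_j$, Bob stores the orthonormal vectors $\beta_k$, and both know $\Theta$.

Consider a gate $\sum_{\iota=1}^4O^A_\iota\otimes O^B_\iota$, where each factor depends only on its own block's cost function. This includes $e^{-\tau f_A}$ and $e^{-\tau f_B}$ for any complex $\tau$, and every two-spin gate, including swaps. Alice chooses an orthonormal basis for the span of the vectors $O^A_\iota\alpha_j$ and publishes their coefficients, which are at most $16M^2$ numbers. Bob does the same. Both can then update $\Theta$, truncate it and rotate their bases. To measure, Alice samples her spins and sends Bob the $M$ coefficients of his conditional state. Entanglement inside the blocks is unrestricted, and $M=1$ is cluster mean-field theory with two exactly treated clusters.

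*Networks with any layout.* Now place the spins arbitrarily on an MPS or square-lattice PEPS, and let both parties know all $O(nM^4)$ tensor entries. When a step involves $f_A$, Alice performs it, with exact contraction and any compression rule, and publishes the new tensors. Bob handles $f_B$. The variational equations of motion are linear in $H$, so there each party publishes its own contribution.

Counting the published numbers gives the following.

**Corollary 1.** *Let a simulation of either kind take $K$ steps and keep $\omega$ bits of each published number. On some instance it succeeds with probability at most $O(nKM^4\omega)\exp(-n^c)$. This holds for any schedule, complex time step and random initial product state, with restarts counted in $K$.*

With polynomial $K$ and $\omega$, the success probability thus remains $\exp(-\Omega(n^c))$ up to $M=\exp(n^c/5)$. Without truncation, it is close to one.

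The bound also applies to coherent devices with arbitrary controls.

**Corollary 2.** *Let a quantum circuit start in a product state. It may apply arbitrary unitaries to each block and its ancillas, depending only on that block's cost function, and $K$ two-qubit gates between the sides. Suppose that on every instance a final measurement yields the ground state with probability at least $p$. Suppose also that the state always lies within $\epsilon=p/(20K)$ of a vector of Schmidt rank at most $M$. Then $KM/p\ge\exp(\Omega(n^c))$.*

*Proof.* Simulate the circuit across the cut as above. After each of the $K$ gates, replace every singular value $y$ of $\Theta$ by $\max(y-\epsilon/\sqrt M,0)$. This soft thresholding is the proximal map of the trace norm and so does not increase distances [21]. It moves the exact state by at most $\sqrt2\,\epsilon$.

With $O(\log(M/\epsilon))$ bits per number, rounding adds at most $\epsilon/2$ per gate. The total error is therefore at most $2K\epsilon=p/10$, and the retained rank is at most $4M/\epsilon^2$. The resulting protocol succeeds with probability at least $p/2$ and exchanges $\mathrm{poly}(KM/p)$ bits. Theorem 2(b) now applies. ∎

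## IV. Hard instances

We write $E_0\le E_1$ for the two lowest eigenvalues of an operator, and $\operatorname{gap}=E_1-E_0$.

### A. The underlying graphs

We use two published results.

*Gilyén, Hastings and Vazirani* [11]. For infinitely many $k$, there is a family of multigraphs on $\{0,1\}^k$ of degree at most $d_0=\mathrm{poly}(k)$. Each has a known entrance vertex and an exit vertex that can be recognized from its adjacency list. Let $\mathcal A$ be the adjacency matrix and $v$ either of these two vertices. Then $-\mathcal A-w|v\rangle\langle v|$ has gap at least $1/\mathrm{poly}(k)$ for all $w\ge0$; this is their adiabatic path, rescaled. A randomized algorithm that finds the exit with probability at least $1/2$ on all these graphs must read at least $\exp(k^{1/6})$ list entries.

*Lifting* (Theorem 1.2 of Ref. [14]). Take a search problem on $N_0$ bits. Replace each bit by the inner product modulo 2 of two strings of a suitable length $O(\log N_0)$, one given to Alice and one to Bob. For large $N_0$, the randomized communication needed for error $1/3$ is at least a constant times the number of queries needed for error $1/2$, up to an additive constant.

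Apply lifting to the table of adjacency lists. Alice then holds a string $x_v$ and Bob a string $y_v$ for each vertex $v$, and together these determine the list of $v$. Finding the exit takes $\Omega(\exp(k^{1/6}))$ bits of communication. We call $(v,x_v)$ the *word* of $v$; its length is $\ell=\mathrm{poly}(k)$.

The top eigenvector $\psi$ of $\mathcal A$ has inverse-polynomial amplitude at the entrance and at the exit. To see this, suppose $\alpha=|\langle v|\psi\rangle|\le1/2$, and let $v_\perp$ be the part of $|v\rangle$ orthogonal to $\psi$. The operator $-\mathcal A-w|v_\perp\rangle\langle v_\perp|$ has $\psi$ as an eigenvector, and a second level comes down to meet it at some $w\le3d_0$. Replacing $v_\perp$ by $v$ changes the operator by at most $2w\alpha$. The gap there is at most $12d_0\alpha$, so $\alpha\ge1/\mathrm{poly}(k)$.

We pass to a bipartite graph with a left and a right copy of every vertex, joined according to $\mathcal A+1$. Its adjacency matrix $\mathcal A'$ has degree at most $d=d_0+1$ and eigenvalues $\pm(\alpha_j+1)$, where $\alpha_j$ are the eigenvalues of $\mathcal A$. Its top gap is at least the minimum of 2 and that of $\mathcal A$. Call the left copies of the entrance and exit *in* and *out*. There is then a polynomial $q=q(k)\ge1$ such that the top gap of $\mathcal A'$, and the squared amplitudes of its top eigenvector at *in* and *out*, are all at least $1/q$.

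### B. Encoding by single spin flips

A *configuration* consists of a left and a right register, with $m=4\ell+2d$ bits in total. Each register has $d$ port bits and $\ell$ cells. A cell is blank (00) or holds a symbol (10 or 01), and cells are filled from the beginning. We allow three types of configuration:

- *Vertex:* one register is full, the other is empty, and no port is set.
- *Half-edge:* one register is full and has exactly one port set. The other holds between $0$ and $\ell$ symbols and has no port set.
- *Midpoint:* both registers are full, and each has exactly one port set.

Alice's set $\mathcal S_A$ contains the allowed configurations in which each register holds a prefix of a true word.

From any full register, Bob can compute a presumed list of at most $d$ neighbors in the bipartite graph. This list is correct if the register holds a true word. His set $\mathcal S_B$ contains the allowed configurations that pass two tests. First, every set port points to an entry of its register's presumed list, and the vertex name in the other register agrees with that entry as far as it has been written. Second, at a midpoint there is a $j$ such that each port points to the $j$th occurrence of the other register's name.

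Each party can compute its own set. In $\mathcal G=\mathcal S_A\cap\mathcal S_B$, an edge from a left vertex $v$ to a right vertex $v'$ becomes the following path of single flips:

1. Set the left port.
2. Write the word of $v'$, cell by cell.
3. Set the right port, then clear the left port.
4. Erase the word of $v$, cell by cell.
5. Clear the right port.

No other single flip stays in $\mathcal G$. A vertex can only acquire a port. A half-edge can only lengthen or shorten its prefix, lose its port if the other register is empty, or acquire the matching port if the other register is full. A midpoint can only lose a port. Thus $\mathcal G$ is the bipartite graph with $L=2\ell+3$ sites inserted in each edge.

### C. The effective Hamiltonian

Set

$$\varepsilon=\frac1{10^3q^2d^2L},\quad \kappa=\frac{\varepsilon^2}{L-1+2\varepsilon},\quad g=\frac\kappa q,\quad w_0=\frac g{8q}.$$

Define a potential $V$ on $\mathcal S_B$ as follows. It equals $\varepsilon-\kappa$ times the presumed degree on vertices, $1+1/\varepsilon$ on half-edges with an empty register, and $2$ otherwise. Outside $\mathcal S_B$ put $V=0$.

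Attach one more site $o$ to *in*, let $\mathcal A_o$ be the adjacency matrix of $\mathcal G\cup\{o\}$, and put

$$\mathcal H(u,w)=-\mathcal A_o+V+u|o\rangle\langle o|-w|\mathrm{out}\rangle\langle\mathrm{out}| .$$

We will eliminate high-energy states twice, using the following estimate.

**Lemma 1.** *Let*

$$H=\begin{pmatrix}P&-F^\dagger\\-F&R\end{pmatrix},\qquad S=P-F^\dagger R^{-1}F ,$$

*with $R>0$. Suppose $\eta=\|R^{-1}F\|\le1/6$ and $E_1(S)\le E_0(R)$. Then $|E_1(H)|\le2|E_1(S)|$ and*

$$\operatorname{gap}H\ge\tfrac12\operatorname{gap}S-6\eta|E_1(S)| .$$

*Proof.* The map $(x,y)\mapsto(x,y-R^{-1}Fx)$ is a congruence between $H$ and $S\oplus R$, with singular values in $[1-\eta,1+\eta]$. By Ostrowski's theorem [22], corresponding eigenvalues differ by a factor within $3\eta$ of one. Now use $|E_0(S)|\le\operatorname{gap}S+|E_1(S)|$. ∎

**Lemma 2.** *Let $w\ge0$, and suppose $w\le w_0$ or $u\ge1+1/w_0$. Then $\operatorname{gap}\mathcal H\ge(g+w)/(64q)$ and $|E_1(\mathcal H)|\le1$.*

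*Proof.* Let $R$ be the restriction to the inserted sites. Each of its blocks is the Laplacian of a path with $1/\varepsilon$ added at both ends, so $R\ge1/L^2$. The first column of the inverse of a block decreases linearly from $\varepsilon-\kappa$ to $\kappa$. Hence $R^{-1}F$ has row sums $\varepsilon$ and column sums at most $dL\varepsilon$, which gives $\eta\le\varepsilon\sqrt{dL}$. The vertex potential cancels the diagonal part of $F^\dagger R^{-1}F$, leaving

$$S=\begin{pmatrix}u&-\langle\mathrm{in}|\\-|\mathrm{in}\rangle&S_w\end{pmatrix},\qquad S_w=-\kappa\mathcal A'-w|\mathrm{out}\rangle\langle\mathrm{out}| .$$

The operator $S_0$ has gap at least $g$. Call its ground energy $E$. Interlacing gives $E_0(S)\le E_0(S_w)\le E_1(S)\le E_1(S_w)$, and for every $\xi>0$,

$$S\ge(u-1/\xi)\oplus(S_w-\xi).\tag{9}$$

First let $w=0$. If $u-E\le3/g$, restrict $S$ to the span of $o$ and the ground state of $S_0$. The off-diagonal element has square at least $1/q$, so $E_0(S)\le E-g/(4q)$, while $E_1(S)\ge E$. If $u-E>3/g$, Eq. (9) with $\xi=g/2$ gives $E_1(S)\ge E+g/2$. In both cases the gap is at least $g/(4q)$. Turning on $w\le w_0$ reduces it by at most $w_0$.

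Next let $u\ge1+1/w_0$. The variational principle gives $E_0(S_w)\le E-w/q$. Interlacing and Weyl's inequality give $E_1(S_w)\ge\max(E,E+g-w)$. Thus $\operatorname{gap}S_w\ge(g+w)/(3q)$. Equation (9) with $\xi=w_0$ shows that $\operatorname{gap}S\ge\operatorname{gap}S_w-w_0$.

Under either hypothesis, $\operatorname{gap}S\ge(g+w)/(16q)$ and $|E_1(S)|\le2\kappa d\le1/L^2$. Our choice of $\varepsilon$ ensures $12\eta\kappa d\le g/(64q)$, so Lemma 1 gives the claim. ∎

### D. The cost functions

Let $\Lambda$ be a sufficiently large polynomial in $k$. We write $\tilde O$ for bounds that hide polynomials in $k$ independent of $\Lambda$. Set

$$J=\Lambda^2,\qquad U=N=\Lambda^3,\qquad \nu=\frac{w_0}{2J},\qquad \lambda=m+2+\frac4\varepsilon .$$

Block $A$ contains a configuration $a\in\{0,1\}^m$, a switch bit $\sigma_A$, an auxiliary bit $\tau_A$, and $N$ guard bits $r_A$. Block $B$ is the same, with configuration $b$. Thus $n=2(m+2+N)=\mathrm{poly}(k)$.

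Let $z_{\rm in}$ be the configuration of the vertex *in*. Let $n_A(a)$ count the single flips that take $(\sigma_A,a)=(1,a)$ into the set $\{(0,z_{\rm in})\}\cup(\{1\}\times\mathcal S_A)$. Define $n_B(b)$ likewise, and put

$$\lambda_A=\lambda-n_A(a),\qquad\lambda_B=\lambda-n_B(b)-2V(b).$$

Both lie in $[1,\lambda]$. With $|\cdot|$ denoting Hamming weight, Alice's cost is

$$f_A=(1-\sigma_A)\big(\Lambda+U|a\oplus z_{\rm in}|+J\tau_A+J|r_A|\big)+\sigma_A\big(U\,\mathbf 1[a\notin\mathcal S_A]+J\tau_A/\lambda_A+U|r_A|\big).$$

Bob's cost has the same form. It has an additional term $-\nu\sigma_B$ whenever $b$ is a left vertex whose presumed list identifies it as the exit. The bonds contribute $J(|a\oplus b|+|\sigma_A-\sigma_B|)$, which has the form of Eq. (8) up to a constant.

The unique ground state has $a=b=\mathrm{out}$, both switches equal to 1, and all other bits equal to 0. At large transverse field, the guards hold the switches at 0 and so hide the complicated part of the cost. As the field decreases they release the switches, and the system crosses $\mathcal G$.

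### E. The spectral gap

We study $H_\gamma=H(s)/s=H_P-\gamma\sum_iX_i$, with $\gamma=(1-s)/s$. A single bit of cost $y$ has ground energy $e(y)=y/2-\sqrt{y^2/4+\gamma^2}$ and gap at least $\max(y,2\gamma)$. Also,

$$\frac{\gamma^2}{y+\gamma}\le-e(y)\le\frac{\gamma^2}{y}.\tag{10}$$

Setting a switch to 1 raises the ground energy of its guards by $\Delta=N[e(U)-e(J)]$, and $0\le\Delta\le\Lambda\gamma^2$.

*Small field, $0<\gamma\le2$.* Rotate each set of guards, conditioned on its switch, so that its ground state becomes $|0\rangle$. Subtract the constant $2Ne(U)$. A switch at 0 now costs $\delta=\Lambda-\Delta$, and each guard excitation costs at least $J$. Flipping a switch applies a unitary $\Omega$ or $\Omega^\dagger$ to its guards. This rotates each guard by at most $\gamma/J$, so

$$\|(\Omega-1)|0\rangle\|\le\sqrt N\gamma/J\le2\Lambda^{-1/2},$$

and the same holds for $\Omega^\dagger$.

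Call the diagonal terms other than those proportional to $\delta$ and $\nu$ the *penalty*. The penalty vanishes exactly when the guards and auxiliary bits are 0 and one of two conditions holds. Either both switches are 1 and $a=b\in\mathcal G$, or both switches are 0 and $a=b=z_{\rm in}$. We identify the latter state with $o$. On all other basis states the penalty is at least $J/\lambda$. The rest of the Hamiltonian has norm $\tilde O(\Lambda)$.

Apply Lemma 1 with the zero-penalty states as the first block. No single flip connects two of them, so

$$P=2\delta|o\rangle\langle o|-\nu|\mathrm{out}\rangle\langle\mathrm{out}| .$$

Moreover $\|F\|=\tilde O(\gamma)$, $R\ge J/(2\lambda)$ and $\eta=\tilde O(\Lambda^{-2})$.

Put $\chi=2\gamma^2/J$. In $F^\dagger R^{-1}F$ we make three replacements:

1. Replace $R$ by the penalty, with error $\tilde O(\chi\Lambda^{-1})$.
2. Replace $\Omega$ by 1, with error $\tilde O(\chi\Lambda^{-1/2})$.
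3. Discard intermediate states of penalty at least $U$, with error $\tilde O(\chi\Lambda^{-1})$.

Adjacent sites of $\mathcal G\cup\{o\}$ are then connected through two intermediate states of penalty $J$, according to which block flips first. This gives hopping $-\chi$. The diagonal shift on $\mathcal G$ is

$$-\frac{\gamma^2}{J}(n_A+\lambda_A+n_B+\lambda_B)=\chi(V-\lambda),$$

and the shift at $o$ is $-2\chi$. Therefore, in operator norm,

$$S=\chi\,[\mathcal H(u,w)-\lambda]+\tilde O(\chi\Lambda^{-1/2}),\qquad u=\frac{2\delta}\chi-2+\lambda,\quad w=\frac\nu\chi .$$

If $\gamma\ge1/2$, then $w\le w_0$. If $\gamma\le1/2$, then $\delta\ge3\Lambda/4$, so $u\ge\Lambda^3\ge1+1/w_0$. Lemma 2 thus applies throughout, and $|E_1(S)|=\tilde O(\chi)$. Since $g$ does not depend on $\Lambda$, Lemma 1 gives, for large $\Lambda$,

$$\operatorname{gap}H_\gamma\ge\frac{\chi g+\nu}{200q}\ge\frac{\nu}{200q}.\tag{11}$$

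By continuity this also holds at $\gamma=0$.

For larger fields we use a block estimate. Suppose one diagonal block of a Hamiltonian has gap at least $g_1$, the complementary block lies at least $g_2$ above its ground energy, and the off-diagonal block has norm at most $\phi$. Restricting to vectors orthogonal to the ground state of the first block shows that

$$\operatorname{gap}\ge\lambda_{\min}\begin{pmatrix}g_1&-\phi\\-\phi&g_2\end{pmatrix}.\tag{12}$$

*Intermediate field, $2\le\gamma\le\gamma_1=20J(m+1)$.* Take the first block to be $\sigma_A=\sigma_B=0$, so that $\phi=2\gamma$. This block consists of independent single bits and pairs $(a_i,b_i)$. Each pair has gap at least $\max(U,2\gamma)-J\ge\gamma$, so we may take $g_1=\gamma$. The ground energy of the block is at most $2\Lambda+2Ne(J)$.

By Eq. (10) and $J+\gamma\le U/4$,

$$\Delta\ge\frac{3N\gamma^2}{4(J+\gamma)}\ge\Lambda\gamma .$$

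The complementary block is therefore higher by at least $\Delta-\Lambda-\nu-2(m+2)\gamma\ge9\gamma$. Equation (12) gives a gap of at least $\gamma/2$.

*Large field, $\gamma\ge\gamma_1$.* The bond term lies between $0$ and $\gamma/20$. It suffices to show that each spin block alone has gap at least $\gamma/10$. The values of its cost function span an interval of length at most $1.1NU$. For $\gamma\ge0.6NU$ its gap is thus at least $2\gamma-1.1NU\ge\gamma/10$.

For $\gamma_1\le\gamma\le0.6NU$, apply Eq. (12) to the two values of the switch, with $g_1=2\gamma$ and $\phi=\gamma$. Put $y=\gamma U/(2\gamma+U)$, so that $y\ge\min(\gamma,U)/3\ge\gamma_1/3$. We have $e(U)+\gamma\ge y$ and $e(J)+\gamma\le J/2$. The $m+1$ configuration and auxiliary bits can reduce the energy difference between the two sectors by at most $(m+1)\min(\gamma,U)+\nu$. For large $k$ and $\Lambda$, that difference is therefore at least

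$$N(y-J/2)-\Lambda-\nu-3(m+1)y\ \ge\ 0.95Ny\ \ge\ 0.75\gamma .$$

Equation (12) now gives a gap above $\gamma/10$.

Multiplying by $s$, the gap of $H(s)$ is at least $1/30$ for $s\le1/3$ and at least $\nu/(600q)$ for $s\ge1/3$. Let $g_{\min}$ be its minimum. For a linear path, the adiabatic theorem [23] bounds the final error amplitude by

$$\frac1T\left(\frac{2\|\partial_sH\|}{g_{\min}^2}+\frac{7\|\partial_sH\|^2}{g_{\min}^3}\right).$$

This proves Theorem 2(a).

### F. The communication bound

Suppose a $Q$-bit protocol finds the ground state with probability at least $p$ on every instance. We use it to solve the lifted exit problem.

Alice first sends the word of the entrance. She can construct $f_A$ from her input, and Bob can now construct $f_B$. They run the protocol $\lceil2/p\rceil$ times. After each run they read a vertex name $v$ from the output, Alice sends $x_v$, and Bob checks whether $v$ is the exit. They fail with probability at most $e^{-2}<1/3$. By Sec. IV A,

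$$(Q+O(\ell))/p=\Omega\big(\exp(k^{1/6})\big).$$

Since $\ell$ and $n$ are polynomial in $k$, this gives $p\le(Q+1)\exp(-n^c)$ for some $c>0$ and all large $k$. This proves Theorem 2(b). ∎

## V. Conclusions

The benefit of entanglement observed in Ref. [3] need not saturate at any polynomial bond dimension. On our instances the plain adiabatic algorithm succeeds in polynomial time, while MPS and PEPS simulations with polynomially many steps need a stretched-exponential bond dimension. Complex time, reordering of the spins and exact contraction do not remove this requirement.

Two limitations remain. The instances of Theorem 2 are specially constructed, their blocks are specified by exponentially long tables, and we have not optimized the exponent $c$. Long descriptions are unavoidable in a statement this general: if a block had only polynomially many couplings of polynomial precision, Alice could send them all to Bob. Theorem 1 does treat typical two-spin instances, but it concerns the energy reached in real time, and only for $T$ up to a constant times $\log[1/(\theta^2+\mu^{1/3})]$. We have not proved a bound for two-spin glasses at all polynomial annealing times.
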